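\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HC}{\mathbf{HC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\FOLie}{FOLie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}

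\begin{document}

\title{Harish-Chandra pairs in the Verlinde category via cofree modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Venkatesh's equivalence between affine group schemes of finite type and Harish-Chandra pairs in the Verlinde category. The algebra of functions on a group is characterized as the cofree module over its pair. This universal property supplies the Hopf structure, and the Leibniz rule determines the associated graded algebra. The equivalence of representation categories follows from the same property.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field whose characteristic $p$ is positive. Semisimplifying the category of finite dimensional $\kk[\mathbb{Z}/p\mathbb{Z}]$-modules produces the Verlinde category $\Ver_p$. Ostrik \cite{O} proved that every symmetric fusion category over $\kk$ has a symmetric tensor functor to $\Ver_p$. Group schemes in $\Ver_p$ therefore play the part that supergroups play in characteristic zero.

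An affine group scheme $G$ of finite type in $\Ver_p$ has a largest ordinary closed subgroup scheme $G_0$, which acts on the Lie algebra $\Lie(G)\in\Ver_p$. Data of this kind form a \emph{Harish-Chandra pair} (Definition \ref{pair}). The purpose of this paper is to give a simple proof of the following theorem of Venkatesh \cite[Theorem 1.2]{V2}.

\begin{theorem}\label{main}
The functor $\HC\colon G\mapsto (G_0,\Lie(G))$ is an equivalence from the category of affine group schemes of finite type in $\Ver_p$ to the category of Harish-Chandra pairs in $\Ver_p$.
\end{theorem}

Here $p$ is arbitrary, and $G_0$ need not be smooth or connected. We also recover the two consequences drawn in \cite{V2}. In both, $G$ is of finite type and $\HC(G)=(G_0,\g)$.

\begin{corollary}\label{subgroups}
Under $\HC$, closed subgroups of $G$ correspond bijectively to pairs $(G_0',\g')$ in which $G_0'\subseteq G_0$ is a closed subgroup and $\g'\subseteq\g$ is a $G_0'$-stable Lie subalgebra with $\g'_0=\Lie(G_0')$.
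\end{corollary}

\begin{corollary}\label{reps}
Restriction identifies the category of representations of $G$ in $\Ver_p$ with that of $(G_0,\g)$.
\end{corollary}

We know of two earlier proofs of Theorem \ref{main}. The one in \cite{V2} follows Masuoka's treatment of supergroups \cite{M1}. It classifies cocommutative Hopf algebras by means of coradical filtrations and a coHochschild cohomology computation, and then passes to commutative Hopf algebras through finite duals, completions and bosonization. Masuoka \cite[\S1.3]{M2} pointed out that this argument uses, without proof, an isomorphism of module coalgebras $U(\g)\cong U(\g_0)\otimes S(\g_{\neq0})$. His own proof \cite[Theorem 6.5]{M2} establishes that isomorphism, proves tensor product decompositions for tensor algebras and for cocommutative and commutative Hopf algebras, and constructs $G$ as a quotient of the semidirect product of $G_0$ with a formal group.

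The proof below uses none of this structure theory, and does not reprove it. It has three steps.
\begin{enumerate}
\item[1.] Every pair $P$ has a \emph{cofree} module $A(P)$, which is a union of duals of induced modules. A module map into $A(P)$ is determined by its value at the identity, and any value can be prescribed. This defines a bialgebra structure on $A(P)$ and verifies its axioms.
\item[2.] The Leibniz rule computes the $n$-th derivatives of a function that vanishes to order $n$ along $G_0$ (Lemma \ref{leibniz}). Applied to $A(P)$, this shows that $\Spec A(P)$ is a group of finite type with pair $P$.
\item[3.] Applied to $\OO(G)$, the same lemma shows that $\OO(G)$ is cofree over $\HC(G)$. Full faithfulness follows formally.
\end{enumerate}
Two known facts about $\Ver_p$ enter, as they do in both earlier proofs: a property of symmetric algebras, and Etingof's PBW theorem. We include proofs of both, so that only textbook results are quoted.

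Section \ref{background} contains these two facts. Section \ref{pairs} defines the functor $\HC$ and proves the lemma on derivatives. Section \ref{inverse} constructs the group of a pair, and Section \ref{equivalence} completes the proofs of Theorem \ref{main} and Corollary \ref{subgroups}. Section \ref{representations} treats representations.

\subsection{Acknowledgement of sources}
Harish-Chandra pairs for supergroups go back to Kostant \cite{Kt}. The module $A(P)$ is a form of Koszul's $\Hom_{U(\g_0)}(U(\g),\OO(G_0))$ \cite{Kz}, versions of which appear in \cite{CF,M1,MS,V2}. Obtaining a Hopf algebra from the right adjoint of a forgetful functor is a standard idea of Tannakian theory \cite{D}. The filtration by powers of the ideal of $G_0$ and the Hopf module theorem are also tools in \cite{M2}. The results of Section \ref{background} are credited where they are stated. The contribution here is to show that the universal property and Lemma \ref{leibniz} suffice for both directions of the equivalence, so that no splitting compatible with products or coproducts is ever needed.

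\section{Technical Background}\label{background}

\subsection{Notation and conventions}\label{conventions}

\begin{enumerate}
\item[1.] The simple objects $L_1=\one,L_2,\dots,L_{p-1}$ of $\Ver_p$ are the images of the Jordan blocks $M_1,\dots,M_{p-1}$, and the free module $M_p$ has image zero. We work in $\Ver_p^{\ind}$, whose objects are arbitrary direct sums of the $L_i$. It is semisimple, and $\Ver_p$ consists of its objects of finite length. The braiding is denoted by $c$.

\item[2.] We write $X=X_0\oplus X_{\neq0}$, where $X_0$ is the $\one$-isotypic component. Objects with $X=X_0$ are identified with vector spaces. Morphisms respect this decomposition, and so does tensoring with a vector space.

\item[3.] A multilinear formula written with elements stands for the corresponding identity of morphisms, with $c$ inserted wherever letters change places. Coproducts and right coactions are written $b\mapsto b_{(1)}\otimes b_{(2)}$ and $m\mapsto m_{(0)}\otimes m_{(1)}$.

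\item[4.] An affine group scheme $G$ is given by a commutative Hopf algebra $\OO(G)$ in $\Ver_p^{\ind}$. It is of finite type if $\OO(G)$ is generated by a subobject of finite length. A $G$-module is a right $\OO(G)$-comodule, and $\OO(G)$ is one through its coproduct.
\end{enumerate}

Let $G_0=\Spec H$ be an ordinary affine group scheme, with augmentation ideal $H^+$. An action or coaction of $H$ on an object $M$ amounts to one on each vector space $\Hom(L_i,M)$. Hence the following classical facts hold in $\Ver_p^{\ind}$; see \cite[Part I, Chapters 2 and 3]{J} and \cite[Theorem 4.1.1]{Sw}.
\begin{enumerate}
\item[(F1)] Every $G_0$-module is the union of its submodules of finite length.
\item[(F2)] If $M$ is a $G_0$-module and $X$ is an object with trivial action, then $f\mapsto(\id\otimes\epsilon_H)f$ is a bijection $\Hom_{G_0}(M,X\otimes H)\to\Hom(M,X)$.
\item[(F3)] (Hopf module theorem.) If $E$ is a left $H$-module with a left coaction $\lambda$ such that $\lambda(he)=\Delta_H(h)\lambda(e)$, then $E\xrightarrow{\lambda}H\otimes E\to H\otimes (E/H^+E)$ is an isomorphism.
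\end{enumerate}

\subsection{Symmetric algebras in $\Ver_p$}

For the next lemma see \cite{V1}, \cite[Proposition 2.4]{EOV} and \cite[Proposition 2.5]{M2}. The induction in its proof is classical in modular invariant theory (cf.\ \cite{AF}).

\begin{lemma}\label{sym}
Let $V\in\Ver_p$ satisfy $V_0=0$. Then $S(V)$ has finite length, and for every $n$ the pairing
\[
\langle \xi_1\cdots\xi_n,\,v_1\cdots v_n\rangle=\sum_{\sigma\in S_n}\prod_{i=1}^n\langle\xi_{\sigma(i)},v_i\rangle
\]
defines an isomorphism $\nu_n\colon S^n(V^*)\to S^n(V)^*$.
\end{lemma}

\begin{proof}
We claim that $S^n(M_i)$ is projective if $2\le i\le p$ and $p-i<n<p$. For $i=p$, it is a summand of the free module $M_p^{\otimes n}$. Multiplication by a nonzero invariant vector of $M_i$ gives an exact sequence
\[
0\to S^{n-1}(M_i)\to S^n(M_i)\to S^n(M_{i-1})\to0 .
\]
Projective modules are injective, so the claim follows by descending induction on $i$. In degrees below $p$, symmetric powers are images of idempotents and so commute with semisimplification. Thus $S^{p-1}(L_i)=0$ for $i>1$, and hence $S^n(L_i)=0$ for all $n\geq p-1$.

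If $V=V'\oplus V''$, then $S(V)=S(V')\otimes S(V'')$, and the pairing is the tensor product of the pairings for $V'$ and $V''$. So we may assume that $V$ is simple. For $n\ge p$, both $S^n(V)$ and $S^n(V^*)$ vanish. For $n<p$, the map $\nu_n$ is $n!$ times the averaging isomorphism from the coinvariants to the invariants of $S_n$ in $(V^*)^{\otimes n}$.
\end{proof}

\subsection{Lie algebras and the PBW theorem}

We use the definition of \cite[Section 4]{E}, as in \cite{V2}. An \emph{operadic Lie algebra} is an object $\g$ with a skew-symmetric bracket satisfying the Jacobi identity. The free operadic Lie algebra $\FOLie(\g)$ on the object $\g$ maps canonically to $\g$ and to the tensor algebra $T(\g)$. One calls $\g$ a \emph{Lie algebra} if the first map kills the kernel of the second. Thus a Lie algebra $\g$ is a quotient of a Lie subalgebra of $T(\g)$. A subobject $\g$ of an associative algebra $R$ that is closed under commutators is a Lie algebra, because $\FOLie(\g)\to R$ factors through $T(\g)$.

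The following is a relative form of Etingof's PBW theorem. The reduction to associative algebras is that of \cite[Section 7]{E}, and the action on $S(R)$ comes from the theory of pre-Lie algebras \cite{OG,Sc}.

\begin{lemma}\label{pbw}
Let $\g=V\oplus\h$ be a Lie algebra, where $\h$ is a Lie subalgebra and $V$ is a subobject. For an $\h$-module $N$, let $I_n$ be the image of $U_{\le n}(\g)\otimes N$ in $U(\g)\otimes_{U(\h)}N$, and let $I_{-1}=0$. Then multiplication $V^{\otimes n}\otimes N\to I_n$ induces an isomorphism $S^n(V)\otimes N\to I_n/I_{n-1}$.
\end{lemma}

\begin{proof}
For a given $\g$, it suffices to show that the canonical surjection $\eta_\g\colon S(\g)\to\gr U(\g)$ is injective. Indeed, sections $S^n(V)\to V^{\otimes n}$ define a filtered map of right $U(\h)$-modules $S(V)\otimes U(\h)\to U(\g)$. Its associated graded map, preceded by the surjection from $S(V)\otimes S(\h)$, is $\eta_\g$. If $\eta_\g$ is injective, we therefore have a filtered isomorphism, and tensoring with $N$ identifies $I_n$ with $S^{\le n}(V)\otimes N$.

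Suppose first that $\g$ is a Lie subalgebra of an associative algebra $(R,\circ)$. For $x$ in $R$, let $\ell_x$ be multiplication by $x$ in $S(R)$, and let $D_x$ be the derivation of $S(R)$ extending $y\mapsto x\circ y$. Then
\[
[\ell_x,\ell_y]=0,\qquad [D_x,\ell_y]=\ell_{x\circ y},\qquad [D_x,D_y]=D_{[x,y]},
\]
so $x\mapsto\ell_x+D_x$ is an action of $\g$ on $S(R)$. Acting on $1$ gives a filtered map $U(\g)\to S(R)$. The resulting composite $S(\g)\to\gr U(\g)\to S(R)$ is induced by the split inclusion $\g\subseteq R$. Hence $\eta_\g$ is injective.

In general $\g=\mathfrak f/\mathfrak a$, where $\mathfrak f$ is a Lie subalgebra of an associative algebra and $\mathfrak a$ is an ideal. Then $U(\g)=U(\mathfrak f)/U(\mathfrak f)\mathfrak a=U(\mathfrak f)\otimes_{U(\mathfrak a)}\one$. The lemma for $\mathfrak a\subseteq\mathfrak f$ and $N=\one$ says that $\eta_\g$ is an isomorphism.
\end{proof}

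\section{Harish-Chandra pairs in $\Ver_p$}\label{pairs}

\subsection{Pairs and their modules}

\begin{definition}\label{pair}
A \emph{Harish-Chandra pair} $P=(G_0,\g)$ consists of an ordinary affine group scheme $G_0$ of finite type, a Lie algebra $\g\in\Ver_p$ with a bracket-preserving action of $G_0$, and an equivariant identification of Lie algebras $\g_0=\Lie(G_0)$. The differential of the action is required to be the bracket $\g_0\otimes\g\to\g$.

A \emph{morphism} $\phi\colon (G_0,\g)\to(G_0',\g')$ consists of a homomorphism $\phi_0\colon G_0\to G_0'$ and a $G_0$-equivariant Lie algebra homomorphism $\phi_1\colon\g\to\g'$ that extends $d\phi_0$.
\end{definition}

Whenever a pair is fixed, we write
\[
H=\OO(G_0),\qquad V=\g_{\neq0}.
\]

\begin{remark}
In \cite{V2} a pair is recorded as $(H,\g^*)$, and equivariance is expressed through the finite dual $H^\circ$. This is the same notion. Indeed, $H$ is an ordinary finitely generated commutative algebra, so $H^\circ$ separates its elements, and a morphism between $G_0$-modules is equivariant exactly when it is $H^\circ$-linear.
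\end{remark}

\begin{definition}
A \emph{$P$-module} is an object $M\in\Ver_p^{\ind}$ with actions of $G_0$ and $\g$ such that $\g\otimes M\to M$ is $G_0$-equivariant and the two resulting actions of $\g_0$ agree. A \emph{$P$-map} is a morphism commuting with both actions. A \emph{representation} in $\Ver_p$, of a pair or of a group, is a module of finite length.
\end{definition}

With the usual formulas, $P$-modules form a symmetric monoidal category in which modules of finite length have duals. We write $|M|$ for the object underlying $M$, equipped with the trivial action.

\subsection{The pair of an affine group scheme}\label{functor}

Let $G$ be of finite type, let $B=\OO(G)$ and $\m=\ker\epsilon$, and let $J$ be the ideal generated by $B_{\neq0}$. Every morphism from $B_{\neq0}$ to a vector space is zero, so $J$ is a Hopf ideal. The quotient $\pi\colon B\to H=B/J$ defines the ordinary group scheme $G_0$.

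Let $X\subseteq B$ be a generating subobject of finite length. Then $B/BX_{\neq0}$ is a quotient of the vector space $S(X_0)$, so $J=BX_{\neq0}$. By Lemma \ref{sym}, \emph{the ideal $J$ is nilpotent}. We may take $X\subseteq\m$, so $\m/\m^2$ has finite length. Set $\g=\Lie(G)=(\m/\m^2)^*$. From $J=B_{\neq0}+J^2$ and $\m^2=\m_0^2+\m J$ we obtain
\begin{equation}\label{cotangent}
(\m/\m^2)_0=\m/(\m^2+J)=\Lie(G_0)^*,\qquad V^*=(\m/\m^2)_{\neq0}=J/\m J .
\end{equation}

The rest of the structure of $\HC(G)$ is defined as for ordinary groups \cite[Part I, Chapter 7]{J}. The pairing $\langle\ ,\ \rangle\colon\g\otimes B\to\one$ that kills $\one+\m^2$ identifies $\g$ with the object of $\epsilon$-derivations of $B$. These are closed under commutators in the convolution algebra $\bigcup_n(B/\m^n)^*$, so $\g$ is a Lie algebra. A point $g$ of $G_0$ over an ordinary commutative algebra acts by the convolution $x\mapsto g*x*g^{-1}$. Taking points over the dual numbers shows that the differential of this action is the bracket. This defines the functor $\HC$.

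By associativity of convolution, every $G$-module becomes an $\HC(G)$-module, with $H$-coaction $m\mapsto m_{(0)}\otimes\pi(m_{(1)})$ and with $xm=m_{(0)}\langle x,m_{(1)}\rangle$. This \emph{restriction} functor preserves tensor products. For the module $B$ we have
\begin{equation}\label{faithful}
\epsilon(xb)=\langle x,b\rangle .
\end{equation}
In particular, a morphism into $\g$ is determined by the resulting action on $B$.

\subsection{Derivatives along $V$}

Let $P$ be any pair. Given a $P$-module $M$ and a morphism $\pi\colon M\to H$, let
\[
\partial_n\colon M\to H\otimes(V^{\otimes n})^*\quad\text{be adjoint to}\quad v_1\otimes\dots\otimes v_n\otimes m\mapsto\pi(v_1\cdots v_nm).
\]
Thus $\partial_0=\pi$. We put $Q_n=H\otimes S^n(V)^*$, a subobject of $H\otimes(V^{\otimes n})^*$.

\begin{lemma}\label{leibniz}
Let $B$ be a commutative algebra in the category of $P$-modules, and let $\pi\colon B\to H$ be a surjective algebra homomorphism with kernel $J$. Then $\partial_n$ induces a morphism
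\[
\bar\partial_n\colon J^n/J^{n+1}\to Q_n .
\]
If $\bar\partial_1$ is surjective, then so is every $\bar\partial_n$. If $\bar\partial_1$ is an isomorphism, then so is every $\bar\partial_n$.
\end{lemma}

\begin{proof}
Since $V$ acts by derivations, it carries $J^{r+1}$ into $J^r$. Hence $\partial_n$ kills $J^{n+1}$. The Leibniz rule also shows that $\bar\partial_1$ is $H$-linear. Now expand $v_1\cdots v_n(a_1\cdots a_n)$ by the Leibniz rule, with all $a_j$ in $J$. A term in which some $a_j$ is not differentiated lies in $J$, so
\[
\pi\bigl(v_1\cdots v_n(a_1\cdots a_n)\bigr)=\sum_{\sigma\in S_n}\prod_{i=1}^n\pi(v_ia_{\sigma(i)}).
\]
This says that the surjection $S^n_H(J/J^2)\to J^n/J^{n+1}$, followed by $\partial_n$, equals
\[
S^n_H(J/J^2)\xrightarrow{\ S^n_H(\bar\partial_1)\ }S^n_H(H\otimes V^*)=H\otimes S^n(V^*)\xrightarrow{\ \id\otimes\nu_n\ }Q_n ,
\]
where $S^n_H$ is the symmetric power over $H$. All the assertions follow, because $\nu_n$ is an isomorphism by Lemma \ref{sym}.
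\end{proof}

\begin{proposition}\label{graded}
Let $G$ be of finite type, let $P=\HC(G)$, and take $B$, $\pi$, $J$ as in \S\ref{functor}. Then every $\bar\partial_n\colon J^n/J^{n+1}\to Q_n$ is an isomorphism.
\end{proposition}

\begin{proof}
The coaction $(\pi\otimes\id)\Delta\colon B\to H\otimes B$ is an algebra homomorphism and carries $B_{\neq0}$ into $H\otimes B_{\neq0}$. It therefore preserves $J$ and $J^2$, and makes $E=J/J^2$ a Hopf module over $H$. By \eqref{cotangent}, $E/H^+E=J/\m J=V^*$. The isomorphism $E\to H\otimes V^*$ of (F3) is adjoint to
\[
v\otimes b\mapsto\pi(b_{(1)})\langle v,b_{(2)}\rangle=\pi(vb),
\]
so it is $\bar\partial_1$. Now apply Lemma \ref{leibniz}.
\end{proof}

\section{The group scheme of a pair: construction via the cofree module}\label{inverse}

In this section $P=(G_0,\g)$ is an arbitrary Harish-Chandra pair.

\subsection{The cofree module}

\begin{definition}
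Let $A$ be a $P$-module and $\epsilon\colon A\to\one$ a morphism in $\Ver_p^{\ind}$. The \emph{value} of a morphism $f\colon M\to X\otimes A$ is $(\id\otimes\epsilon)f\colon M\to X$. We call $(A,\epsilon)$ \emph{cofree} if taking values is a bijection
\[
\Hom_P(M,X\otimes A)\to\Hom(M,X)
\]
for every $P$-module $M$ and every object $X$ with trivial action.
\end{definition}

We also speak of the value of a morphism into $X\otimes H$, using $\epsilon_H$. By (F2), a $G_0$-map into $X\otimes H$ is determined by its value.

\begin{proposition}\label{cofree}
There are a $P$-module $A=A(P)$ and a $G_0$-map $\pi\colon A\to H$ with the following properties.
\begin{enumerate}
\item[1.] With $\epsilon=\epsilon_H\pi$, the module $(A,\epsilon)$ is cofree.
\item[2.] Let $F^0=A$ and $F^n=\bigcap_{i<n}\ker\partial_i$. Then $F^n=0$ for large $n$, and $\partial_n$ induces an isomorphism $F^n/F^{n+1}\to Q_n$ for every $n$.
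\end{enumerate}
\end{proposition}

\begin{proof}
For a $G_0$-module $N$, let $\Ind(N)=U(\g)\otimes_{U(\g_0)}N$, with $G_0$ acting diagonally and $\g$ acting by left multiplication. The differential of the $G_0$-action is
\[
x\otimes u\otimes z\mapsto[x,u]\otimes z+u\otimes xz=xu\otimes z,
\]
so $\Ind(N)$ is a $P$-module. Restriction along $N\to\Ind(N)$ gives $\Hom_P(\Ind(N),M)=\Hom_{G_0}(N,M)$ for every $P$-module $M$. By Lemmas \ref{sym} and \ref{pbw}, $\Ind(N)$ has finite length if $N$ does. Together with (F1), this shows that every $P$-module is the union of its $P$-submodules of finite length.

Now let $N$ run over the finite dimensional $G_0$-submodules of $H$. Put $A_N=\Ind(N^*)^*$, and let $\pi_N\colon A_N\to N$ be dual to $N^*\to\Ind(N^*)$. Since $\Ind$ is right exact, an inclusion $N\subseteq N'$ gives an inclusion $A_N\subseteq A_{N'}$. Define
\[
A=\bigcup_N A_N,
\]
and let $\pi\colon A\to H$ be the map that restricts to $\pi_N$ on $A_N$.

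1. For $M$ of finite length we have
\begin{align*}
\Hom_P(M,X\otimes A_N)&=\Hom_P(\Ind(N^*),M^*\otimes X)\\
&=\Hom_{G_0}(N^*,M^*\otimes X)=\Hom_{G_0}(M,X\otimes N),
\end{align*}
and this bijection is composition with $\id\otimes\pi_N$. Taking the union over $N$ and applying (F2) gives the required bijection for such $M$. The general case follows by writing $M$ as the union of its submodules of finite length.

2. Let $I_n\subseteq\Ind(N^*)$ be the filtration of Lemma \ref{pbw}, with $\h=\g_0$. For $a$ in $A_N$ and $\xi$ in $N^*$, the definition of the dual action gives
\[
\langle\pi(v_1\cdots v_na),\xi\rangle=(-1)^n\langle a,\,v_n\cdots v_1\otimes\xi\rangle .
\]
By Lemma \ref{pbw}, $I_{n-1}$ is the sum of the images of $V^{\otimes i}\otimes N^*$ for $i<n$. Hence $F^n\cap A_N$ is the annihilator of $I_{n-1}$. On its quotient $(I_n/I_{n-1})^*$, the map $\partial_n$ is, up to sign, the transpose of the isomorphism $S^n(V)\otimes N^*\to I_n/I_{n-1}$. If $S^n(V)=0$, then $I_{n-1}=\Ind(N^*)$, so $F^n\cap A_N=0$ for all $N$. Take the union over $N$.
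\end{proof}

\subsection{The Hopf algebra structure}

We define $P$-maps by prescribing their values:
\[
\mu\colon A\otimes A\to A,\qquad \iota\colon\one\to A,\qquad \rho_M\colon M\to|M|\otimes A
\]
have values $\epsilon\otimes\epsilon$, $\id_\one$ and $\id_M$ respectively, where $M$ is any $P$-module. Put $\Delta=\rho_A$.

\begin{proposition}\label{bialgebra}
\leavevmode
\begin{enumerate}
\item[1.] $(A,\mu,\iota,\Delta,\epsilon)$ is a commutative bialgebra, and $\rho_M$ is a coaction, natural in $M$.
\item[2.] The given $H$-coaction on $M$ is $(\id\otimes\pi)\rho_M$. The given $\g$-action is $xm=m_{(0)}\,\epsilon(xm_{(1)})$, where $\rho_M(m)=m_{(0)}\otimes m_{(1)}$.
\item[3.] $\pi\colon A\to H$ is a homomorphism of bialgebras.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The identities $\epsilon\mu=\epsilon\otimes\epsilon$, $\epsilon\iota=\id$ and $(\id\otimes\epsilon)\rho_M=\id$ hold by definition. Each remaining identity equates $P$-maps with the same value, as the table shows. In its last row, $f\colon M\to M'$ is any $P$-map.
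\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{identity}&\text{source and target}&\text{value}\\ \hline
\mu(\mu\otimes\id)=\mu(\id\otimes\mu)&A^{\otimes3}\to A&\epsilon^{\otimes3}\\
\mu c=\mu&A^{\otimes2}\to A&\epsilon^{\otimes2}\\
\mu(\iota\otimes\id)=\id=(\epsilon\otimes\id)\Delta&A\to A&\epsilon\\
\Delta\mu=(\mu\otimes\mu)(\id\otimes c\otimes\id)(\Delta\otimes\Delta)&A^{\otimes2}\to|A|\otimes A&\mu\\
\Delta\iota=\iota\otimes\iota&\one\to|A|\otimes A&\iota\\
(\rho_M\otimes\id)\rho_M=(\id\otimes\Delta)\rho_M&M\to|M\otimes A|\otimes A&\rho_M\\
\rho_{M'}f=(f\otimes\id)\rho_M&M\to|M'|\otimes A&f
\end{array}
\]

2. The $H$-coaction and $(\id\otimes\pi)\rho_M$ are $G_0$-maps $M\to|M|\otimes H$ with value $\id_M$, so they agree. Since $\rho_M$ is a $P$-map, $\rho_M(xm)=m_{(0)}\otimes xm_{(1)}$. Now apply $\id\otimes\epsilon$.

3. We have $\pi\mu=\mu_H(\pi\otimes\pi)$ and $\pi\iota=\iota_H$, since in each case the two sides are $G_0$-maps into $H$ with the same value. By part 2, the statement that $\pi$ is a $G_0$-map reads $\Delta_H\pi=(\pi\otimes\pi)\Delta$. Finally, $\epsilon_H\pi=\epsilon$ by definition.
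\end{proof}

\begin{proposition}\label{hopf}
The bialgebra $A$ is a finitely generated Hopf algebra. The map $\pi$ is surjective, its kernel $J$ is the ideal generated by $A_{\neq0}$, and $\bar\partial_1\colon J/J^2\to H\otimes V^*$ is an isomorphism.
\end{proposition}

\begin{proof}
By Proposition \ref{cofree}, $\pi=\partial_0$ is surjective and $\partial_1$ maps $J=F^1$ onto $Q_1$. Lemma \ref{leibniz} then gives $J^n\subseteq F^n$ and $\partial_n(J^n)=Q_n$, so that $F^n=J^n+F^{n+1}$. Descending induction yields $F^n=J^n$ for all $n$. Thus $J$ is nilpotent and $\bar\partial_1$ is an isomorphism.

Lift $1\otimes V^*\subseteq J/J^2$ to a subobject $Y\cong V^*$ of $J$. Then $J=AY+J^2$, so $J=AY$ by nilpotence. As $Y\subseteq A_{\neq0}\subseteq J$, the ideal $J$ is generated by $A_{\neq0}$. Moreover, $Y$ and lifts of finitely many generators of $H$ generate $\bigoplus_nJ^n/J^{n+1}$, and hence they generate $A$.

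By semisimplicity, composition with $\pi$ is a surjective homomorphism of convolution rings $\Hom(A,A)\to\Hom(A,H)$. Its kernel $\Hom(A,J)$ is nilpotent. It sends $\id_A$ to $\pi$, which has the inverse $S_H\pi$, where $S_H$ is the antipode of $H$. So $\id_A$ is invertible under convolution, that is, $A$ has an antipode. As in any commutative Hopf algebra, the antipode is an involution.
\end{proof}

\subsection{The pair of $\Spec A(P)$}

\begin{theorem}\label{surjective}
The affine group scheme of finite type $G=\Spec A(P)$ satisfies $\HC(G)\cong P$.
\end{theorem}

\begin{proof}
By Propositions \ref{bialgebra} and \ref{hopf}, $\pi$ identifies the underlying ordinary group scheme of $G$ with $G_0$. Write $\HC(G)=(G_0,\g')$. Since $\mu$ is a $P$-map, $\g$ acts on $A$ by derivations. Hence $\langle\theta(x),a\rangle=\epsilon(xa)$ defines a morphism $\theta\colon\g\to\g'$.

Now $A$ is a module over both $P$ and $\HC(G)$. By part 2 of Proposition \ref{bialgebra}, the two actions of $G_0$ coincide, and $xa=\theta(x)a$. Consequently, for any point $g$ of $G_0$ over an ordinary commutative algebra,
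\[
\theta([x,y])a=x(ya)-y(xa)=[\theta(x),\theta(y)]a,\qquad
\theta(gx)a=g\bigl(x(g^{-1}a)\bigr)=\bigl(g\theta(x)\bigr)a .
\]
By \eqref{faithful}, $\theta$ is an equivariant homomorphism of Lie algebras. Both $\g_0$ and $\g_0'$ are $\Lie(G_0)$ acting on $A$ by the differential of the $G_0$-action, so \eqref{faithful} also shows that $\theta$ is the identity on $\Lie(G_0)$.

It remains to consider the component $\theta_{\neq0}\colon V\to V'=\g'_{\neq0}$. The maps $\bar\partial_1$ for $P$ and $\bar\partial_1'$ for $\HC(G)$ are both defined on $J/J^2$, and
\[
\bar\partial_1=(\id_H\otimes\theta_{\neq0}^*)\,\bar\partial_1' .
\]
They are isomorphisms by Propositions \ref{hopf} and \ref{graded} respectively. Since $H$ is a nonzero vector space, $\theta_{\neq0}$ is an isomorphism. Thus $(\id,\theta)\colon P\to\HC(G)$ is an isomorphism of pairs.
\end{proof}

\section{Proof of the equivalence}\label{equivalence}

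\begin{proposition}\label{regular}
Let $G$ be of finite type and let $P=\HC(G)$. The $P$-map $f\colon\OO(G)\to A(P)$ whose value is the counit of $\OO(G)$ is an isomorphism, and it commutes with the maps $\pi$ to $H$. In particular, $(\OO(G),\epsilon)$ is a cofree $P$-module.
\end{proposition}

\begin{proof}
The $G_0$-maps $\pi f$ and $\pi$ from $\OO(G)$ to $H$ have the same value, so they agree. Since $f$ commutes with the action of $V$, it follows that $\partial_nf=\partial_n$ for all $n$. Let $J\subseteq\OO(G)$ be the ideal of $G_0$. As $\partial_i$ kills $J^n$ for $i<n$, we have $f(J^n)\subseteq F^n$. In the sequence
\[
J^n/J^{n+1}\xrightarrow{\ \gr f\ }F^n/F^{n+1}\xrightarrow{\ \partial_n\ }Q_n ,
\]
the second map is an isomorphism by Proposition \ref{cofree}, and the composite is one by Proposition \ref{graded}. So $\gr f$ is an isomorphism. Both filtrations are finite, so $f$ is an isomorphism.
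\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{surjective}, $\HC$ is essentially surjective. To prove that it is fully faithful, let $G=\Spec B$ and $G'=\Spec B'$ be of finite type, put $P=\HC(G)$, and let $\phi\colon P\to\HC(G')$ be a morphism. Regard $B'$ as a $P$-module through $\phi$.

A Hopf algebra homomorphism $f\colon B'\to B$ induces $\phi$ when
\begin{equation}\label{induces}
\pi f=\phi_0^*\pi',\qquad\langle x,f(b)\rangle=\langle\phi_1(x),b\rangle .
\end{equation}
It is a $P$-map when
\begin{align*}
f(b_{(1)})\otimes\pi f(b_{(2)})&=f(b_{(1)})\otimes\phi_0^*\pi'(b_{(2)}),\\
f(b_{(1)})\,\langle x,f(b_{(2)})\rangle&=f(b_{(1)})\,\langle\phi_1(x),b_{(2)}\rangle .
\end{align*}
These identities follow from \eqref{induces}, and they give back \eqref{induces} on applying $\epsilon$ to the first factor. So $f$ induces $\phi$ if and only if it is a $P$-map.

By Proposition \ref{regular}, there is exactly one $P$-map $f\colon B'\to B$ with $\epsilon f=\epsilon'$. It remains to check that
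\[
f\mu'=\mu(f\otimes f),\qquad f\iota'=\iota,\qquad \Delta f=(f\otimes f)\Delta' .
\]
The product, the unit and the coproduct $B\to|B|\otimes B$ are maps of $G$-modules and hence $P$-maps. Likewise, those of $B'$ are $P$-maps. The three identities therefore compare $P$-maps into $B$, $B$ and $|B|\otimes B$, with common values $\epsilon'\otimes\epsilon'$, $\id_\one$ and $f$ respectively. They hold because $B$ is cofree. Thus $f$ is a homomorphism of bialgebras, and hence of Hopf algebras.
\end{proof}

\begin{proof}[Proof of Corollary \ref{subgroups}]
By Theorem \ref{main}, it suffices to show that a homomorphism $G'\to G$ of groups of finite type is a closed embedding if and only if $G_0'\to G_0$ is a closed embedding and $\g'\to\g$ is injective. These conditions are clearly necessary. If they hold, then $H\to H'$ and $H\otimes V^*\to H'\otimes V'^*$ are surjective. By Proposition \ref{graded}, the second map is $J/J^2\to J'/J'^2$. Hence every $J^n/J^{n+1}\to J'^n/J'^{n+1}$ is surjective. Since $J'$ is nilpotent, $\OO(G)\to\OO(G')$ is surjective.
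\end{proof}

\section{Representations of group schemes and of their pairs}\label{representations}

\begin{proof}[Proof of Corollary \ref{reps}]
Put $P=\HC(G)$, and identify $\OO(G)$ with $A(P)$ by Proposition \ref{regular}. The coaction of a $G$-module $M$ is a $P$-map $M\to|M|\otimes\OO(G)$ with value $\id_M$, so it equals $\rho_M$. In particular, the coproduct of $\OO(G)$ is that of $A(P)$.

By part 1 of Proposition \ref{bialgebra}, $M\mapsto(M,\rho_M)$ is therefore a functor from $P$-modules to $G$-modules. We have just seen that it recovers each $G$-module from its restriction. Conversely, by part 2 of the same proposition and \eqref{faithful}, the restriction of $(M,\rho_M)$ is the original $P$-module $M$. The two functors are thus mutually inverse. They preserve underlying objects, so they restrict to modules of finite length.
\end{proof}

\end{document}
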